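\documentclass[10pt]{IEEEtran} \onecolumn
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{sigmodel}[theorem]{Model}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\renewcommand\thetheorem{\arabic{section}.\arabic{theorem}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pE}{\tilde{\mathbb{E}}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\lec}{\le_{\cC}}
\newcommand{\range}{\operatorname{range}}

\begin{document}
\title{Online Robust PCA from a Cold Start:\\ Sharp Outlier Tolerance and Optimal Delay}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In online robust PCA one observes $m_t=\ell_t+x_t+w_t\in\R^n$, where $\ell_t$ lies in a changing subspace of dimension at most $r$, $x_t$ is a sparse outlier and $w_t$ is small noise. The correctness result of Zhan, Lois and Vaswani, and its strongest successor (NORST), need a good initial subspace, slow subspace change and a lower bound on outlier magnitudes. We give an algorithm that needs none of the three. Suppose that the subspaces are $\mu$-incoherent, that a frame has at most $s$ outliers, and that a coordinate is corrupted in at most a fraction $p$ of the frames in a block. For data with a fixed innovation covariance between changes, the algorithm succeeds when $\mu rs/n+p$ is bounded away from $1/2$ from below. The constant $1/2$ is optimal. For sub-Gaussian data the delay is $O(r+\log n)$, whatever the condition number and the accuracy, and recovery is exact when there is no noise. For random subspaces with $r\le\sqrt n$, a constant fraction of every row and every column may be corrupted at adversarial positions; earlier guarantees for such positions allow a fraction $O(1/r)$. These results rest on a deterministic theorem for a polynomial-size semidefinite program, which also gives the sharp constant for batch robust PCA. A second algorithm, with smaller outlier tolerance, keeps the cold start and the optimal delay and takes $O(n(r+\log n))$ operations per frame up to a logarithmic factor.
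\end{abstract}

\section{Introduction}
Principal components analysis (PCA) fits a low-dimensional subspace to data, and a few grossly wrong entries are enough to ruin the fit. Robust PCA (RPCA), as formulated in \cite{clmw,cspw}, asks for a decomposition of the data matrix into a low-rank part and a sparse part. In the online problem the columns arrive one at a time, the subspace may change, and each column should be cleaned when it arrives. The standard example is video: the background is low-dimensional and the moving foreground is sparse.

The known correctness results for the online problem are local. They use the current subspace estimate to locate the outliers, and then use the cleaned data to improve the estimate. This works only if the estimate is already good compared with the size of the outliers, and so the subspace must be approximately known at the start and must change slowly. We show that these requirements can be dropped, while tolerating more outliers and using fewer frames.

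\subsection{Problem Definition}
For $t=1,\dots,t_{\max}$ we observe
\[
m_t=\ell_t+x_t+w_t\in\R^n,\qquad n\ge2 .
\]
The vector $x_t$ is sparse, $w_t$ is small, and $\ell_t$ lies in a subspace that is constant between unknown change times. We want to estimate $\ell_t$ and $x_t$ at time $t$, and to detect each change and estimate the new subspace after a short delay. No clean training data and no initial estimate are given.

\subsection{Related Work}\label{relwork}
The ReProCS framework was analyzed in \cite{qvlh}. Our starting point is the main theorem of Zhan, Lois and Vaswani \cite{zlv}. It assumes clean training data, slow subspace change, clustered eigenvalues, large outliers, an autoregressive (AR) parameter at most $0.1$, and a model of support motion under which a row is corrupted for at most a $10^{-4}$ fraction of the time. Its delay is polynomial in the inverse accuracy.

Narayanamurthy and Vaswani weakened these assumptions in \cite{sreprocs} and then in their work on NORST \cite{norst,norst2}, which has the best guarantee known to us. Let $f$ be the condition number of the covariance of $\ell_t$, let $\lambda^+$ be its top eigenvalue, and let $\Delta$ be the size of a subspace change. NORST tolerates outlier fractions $c/(\mu r)$ per column and $c/f^2$ per row, and reaches accuracy $\varepsilon$ after $O(f^2r\log n\log(1/\varepsilon))$ frames. It needs $\Delta\le0.8$, supports independent of the data, and most outliers of magnitude at least $C\sqrt{r\lambda^+}(\Delta+2\varepsilon)$. It also needs a good initial estimate, which can be computed from an initial batch with row fraction $O(1/r)$.

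For batch RPCA with worst-case supports, the results of \cite{hkz,altproj,rpcagd} need both fractions to be $O(1/(\mu r))$ or smaller, and do not identify the optimal constant. A constant fraction is allowed in \cite{clmw}, but the support must be uniformly random. Random positions are also assumed in \cite{kqs}, which dispenses with incoherence. The recent $\ell_0$ method of \cite{lyu} has local convergence guarantees.

\subsection{Contributions}
The main contribution is Theorem \ref{main}, a correctness result with the following features. (1) It needs no initialization, no bound on the size of a subspace change, no lower bound on outlier magnitudes and no bound on $f$. Every AR parameter in $(-1,1)$ is allowed. (2) For a fixed innovation covariance, its outlier condition is $\mu rs/n+p<1/2$, and neither coefficient can be lowered (Proposition \ref{sharp}). (3) For sub-Gaussian data its delay is $O(r+\log n)$. This is optimal when $r\ge\log n$, since fewer than $r$ frames do not determine the subspace. (4) For random subspaces the column fraction improves from $c/(\mu r)$ to a constant when $r\le\sqrt n$, and to $c/\sqrt{r\log n}$ when $\sqrt n\le r\le cn$. For sub-Gaussian data and a small constant $p$, the supports may depend arbitrarily on the data.

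To our knowledge, the batch versions of (2) and (4) are also new (Corollary \ref{batchcor}). Theorem \ref{fast} obtains (1) and (3) with a running time comparable to that of NORST.

\subsection{Notation}
A prime denotes transpose. The norm $\|\cdot\|$ is the Euclidean or spectral norm, $\|\cdot\|_F$ is the Frobenius norm, and $\|\cdot\|_{2,\infty}$ is the largest Euclidean norm of a row. A basis matrix has orthonormal columns. The matrix $I_\T$ consists of the columns of the identity indexed by $\T$, and $e_t$ is a standard basis vector. For a set $\Omega$ of positions, $H_\Omega$ agrees with $H$ on $\Omega$ and is zero elsewhere.

Time is split into blocks $\J_u=[(u-1)\alpha+1,u\alpha]$, where $\alpha$ divides $t_{\max}$. The matrices $M_u,L_u,S_u,W_u$ have the columns $m_t,\ell_t,x_t,w_t$, $t\in\J_u$. Unless stated otherwise, $C$ and $c$ are positive constants that depend only on the AR parameter $b$. As is customary, guarantees refer to exact solutions of convex programs and to exact SVDs.

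\subsection{Paper organization}
Sec.~\ref{models} states the models and results, Sec.~\ref{algos} gives the algorithms, and Sec.~\ref{outline} outlines the proof. Sec.~\ref{pfmain} derives the main theorem from the batch theorem, which is proved in Sec.~\ref{pfbatch}. Sec.~\ref{pffast} analyzes the fast algorithm. The appendices contain the quoted results and the remaining proofs.

\section{Data models and main results}\label{models}

\subsection{Model on the outlier supports}
\begin{sigmodel}\label{msupp}
The vector $x_t$ is supported in a set $\T_t$ with $|\T_t|\le s$, where $1\le s\le n$. For every block $u$ and coordinate $i$, the set $\Omega_{u,i}=\{t\in\J_u:i\in\T_t\}$ has at most $p\alpha$ elements, where $0<p\le1$. The values of the outliers are arbitrary and may depend on the whole data sequence.
\end{sigmodel}

\subsection{Model on $\ell_t$}
\begin{sigmodel}\label{mdata}
Fix times $1=t_0<\dots<t_{J+1}=t_{\max}+1$ with $t_{j+1}-t_j\ge3\alpha$, and call $[t_j,t_{j+1})$ epoch $j$. In epoch $j$,
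\[
\ell_t=P_j\Lambda_j^{1/2}a_t,\qquad a_t=\sum_{\tau=t_j}^t b^{t-\tau}\nu_\tau .
\]
Here $|b|<1$, $P_j$ is an $n\times r_j$ basis matrix with $1\le r_j\le r\le n$, and $\Lambda_j\succeq\lambda^-I\succ0$. The vectors $\nu_\tau$ are independent and have mean zero, and $I\preceq\E\nu_\tau\nu_\tau'\preceq\chi I$. For some $\gamma\ge1$, one of the following holds for all $\tau$:
\begin{itemize}
\item[(B)] $\|\nu_\tau\|^2\le\gamma^2r$ almost surely;
\item[(G)] $\E\exp(v'\nu_\tau)\le\exp(\gamma^2\|v\|^2/2)$ for all $v$.
\end{itemize}
\end{sigmodel}
We write $\Pi_j=P_jP_j'$ and $\Pi_{-1}=0$. Consecutive subspaces need not be related. The model on $\ell_t$ in \cite{norst} is the case (B) with $b=0$, $\chi=1$ and $\gamma=O(1)$.

\subsection{Denseness}
Denseness usually means that a vector of the subspace has at most a fraction $\theta$ of its energy on any $s$ coordinates. We ask that this have a short algebraic proof. Consider real polynomials in $z\in\R^n$, which stands for the indicator of a support, and in further variables $y$. Let $\cC$ be the cone of polynomials
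\[
\sigma_0+\Big(s-\sum_iz_i\Big)\sigma_1+\sum_i(z_i^2-z_i)c_i ,
\]
where $\sigma_0$ and $\sigma_1$ are sums of squares, $\deg\sigma_0\le6$, $\deg\sigma_1\le4$ and $\deg c_i\le4$. Write $q_1\lec q_2$ if $q_2-q_1\in\cC$. This relation is preserved by affine substitutions for $y$, and it implies $q_1\le q_2$ whenever $z$ is the indicator of at most $s$ coordinates. For $q$ of degree at most two, expanding $(z_iq)^2$ and $((1-z_i)q)^2$ gives the first two of the rules
\begin{equation}\label{rules}
0\lec z_iq^2,\qquad 0\lec(1-z_i)q^2,\qquad \sum_iz_iq^2\lec sq^2 ,
\end{equation}
and the third is immediate.

\begin{definition}
A subspace with orthogonal projector $\Pi$ is $(s,\theta)$-dense if $\sum_iz_i(\Pi y)_i^2\lec\theta\|\Pi y\|^2$.
\end{definition}

\begin{sigmodel}\label{mdense}
Each $\range(P_j)$ is $(s,\theta)$-dense.
\end{sigmodel}

The usual incoherence condition is a special case, and random subspaces do much better.

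\begin{prop}\label{dense}
\begin{enumerate}
\item If $\max_i\Pi_{ii}\le\mu r/n$, then the subspace is $(s,\mu rs/n)$-dense.
\item With probability $1-O(n^{-10})$, a uniformly random subspace of dimension $r$ is $(s,\theta)$-dense for every $s$, with
\[
\theta=C\sqrt{s/n}\ \text{ if } r\le\sqrt n,\qquad
\theta=C\,\frac{r+s\sqrt{r\log n}}{n}\ \text{ if }\sqrt n\le r\le n/16 .
\]
Here $C$ is an absolute constant.
\end{enumerate}
\end{prop}
{\em Proof:} See Appendix \ref{pfdense}.

\subsection{Assumption on the unstructured noise}
\begin{sigmodel}\label{mnoise}
For every block, $\|W_u\|_F\le\epsilon_w\sqrt\alpha$. The noise is otherwise arbitrary.
\end{sigmodel}

\subsection{Main result for online RPCA}
Algorithm 1 of Sec.~\ref{algos} computes an estimate $Y_u$ of $L_u$ at the end of each block. It maintains an orthogonal projector $\hat\Pi_t$, and uses $\hat\Pi_{t-1}$ to compute $\hat x_t$ and $\hat\ell_t=m_t-\hat x_t$ at time $t$. Note that $\|\hat\ell_t-\ell_t\|\le\|\hat x_t-x_t\|+\|w_t\|$.

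\begin{theorem}\label{main}
Consider Algorithm 1 under Models \ref{msupp}, \ref{mdata}, \ref{mdense} and \ref{mnoise}. Let $0<\delta\le1/4$, and set $\xi=\epsilon_w\sqrt{2/\delta}$ and $\zeta=3\xi/\sqrt{\lambda^-}$. Assume the following.
\begin{itemize}
\item[(a)] Outlier fractions: $\theta+\chi p\le\frac12-2\delta$.
\item[(b)] Block length: $\alpha\ge C\chi\gamma^2\delta^{-2}r\log n$ in case (B), or $\alpha\ge C\gamma^4\delta^{-2}(r+\log n)$ in case (G).
\item[(c)] Noise level: $\zeta\le\delta/6$.
\item[(d)] Supports: either $\{\T_t\}$ is independent of $\{\nu_t\}$, or (G) holds and $p\log(e/p)\le c\delta/\gamma^2$.
\end{itemize}
Then the following hold with probability at least $1-t_{\max}n^{-10}$.
\begin{enumerate}
\item For $t\in[t_j+3\alpha,t_{j+1})$, the projector $\hat\Pi_{t-1}$ has rank $r_j$, and $\|\hat\Pi_{t-1}-\Pi_j\|\le\zeta$.
\item At every time, $\|\hat x_t-x_t\|\le(7/\delta)(\|w_t\|+d_t)$, where
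\[
d_t=\begin{cases}\|(I-\Pi_{j-1})\ell_t\|+3\zeta\|\ell_t\|,&t\in[t_j,t_j+3\alpha),\\
3\xi\|a_t\|,&t\in[t_j+3\alpha,t_{j+1}).\end{cases}
\]
\item Changes are declared only in the intervals $[t_j,t_j+2\alpha)$. If $\|\Pi_j-\Pi_{j-1}\|>6\zeta$, then a change is declared in the $j$-th interval.
\item For every block inside an epoch, $\|Y_u-L_u\|_F\le\xi\sqrt\alpha$. Over every block inside $[t_j+3\alpha,t_{j+1})$, the root mean square of $\|\hat x_t-x_t\|$ is at most $35\sqrt\chi\,\delta^{-3/2}\epsilon_w$.
\end{enumerate}
In particular, if $\epsilon_w=0$, then the subspace, $\ell_t$ and $x_t$ are recovered exactly throughout $[t_j+3\alpha,t_{j+1})$.
\end{theorem}
{\em Proof:} See Sec.~\ref{pfmain}.

If the nonzero outliers exceed twice the bound in conclusion 2, then thresholding $\hat x_t$ also recovers the support exactly. The frames just after a change can be repaired with a delay of $3\alpha$.

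\begin{corollary}[Offline RPCA]\label{offline}
Assume in addition that epochs have length at least $6\alpha$, and that the projector $\Pi$ onto each sum $\range(P_{j-1})+\range(P_j)$ satisfies $\|I_\T'\Pi\|^2\le\frac12-2\delta$ for $|\T|\le s$. Then, on the same event and for all $t\le t_{\max}-3\alpha$,
\[
\|\hat x_t^{\rm off}-x_t\|\le(7/\delta)\big(\|w_t\|+9\zeta\|\ell_t\|/\delta\big).
\]
\end{corollary}

\subsection{Main result for batch RPCA, and sharpness}
The next theorem is deterministic. Its condition \eqref{load} says that the columns in which a given row is corrupted carry at most a fraction $\eta$ of the energy of $L$, in every direction.

\begin{theorem}\label{batch}
Let $M=L+S+W\in\R^{n\times\alpha}$ with $\|W\|_F\le\varepsilon$. Suppose that column $t$ of $S$ is supported in $\T_t$ with $|\T_t|\le s$, that $\range(L)$ is $(s,\theta)$-dense, and that the columns $\ell_t$ of $L$ satisfy
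\begin{equation}\label{load}
\sum_{t:\,i\in\T_t}\ell_t\ell_t'\preceq\eta\sum_{t=1}^\alpha\ell_t\ell_t'\qquad\text{for every }i .
\end{equation}
If $\theta,\eta,\delta>0$ and $\theta+\eta\le\frac12-\delta$, then the semidefinite program of Sec.~\ref{sdp} is feasible, and every feasible point satisfies
\[
\|Y-L\|_F\le\varepsilon\sqrt{2/\delta}.
\]
\end{theorem}
{\em Proof:} See Sec.~\ref{pfbatch}.

\begin{corollary}\label{batchcor}
The program recovers $L$ exactly from $L+S$ in the following cases.
\begin{enumerate}
\item $L$ has reduced SVD $U\Sigma V'$ with $\|U\|_{2,\infty}^2\le\mu r/n$ and $\|V\|_{2,\infty}^2\le\mu r/\alpha$, and the largest fractions of nonzeros in a column and in a row of $S$ satisfy $\mu r(p_{\rm col}+p_{\rm row})<1/2$.
\item $L=G_1\Lambda G_2'$, where $G_1,G_2$ are standard Gaussian $n\times r$ matrices, $r\le\sqrt n$ and $\Lambda$ is invertible, and $S$ has at most $cn$ nonzeros in each row and column. Here $c$ is absolute, and the conclusion holds for all such $S$ simultaneously with probability $1-O(n^{-10})$.
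\end{enumerate}
\end{corollary}

\begin{prop}\label{sharp}
Let $\theta=\mu rs/n$. For each of
\[
(\theta,p)=(1/4,1/4),\qquad(1/n,1/2),\qquad(1/2,1/\alpha),
\]
with arbitrarily large $n$ and $\alpha$, there are two noiseless instances of our models that produce the same observations but have different $L_u$ in every block. They have a single epoch, deterministic supports, $b=0$ and $\chi=\gamma=\mu=1$. Likewise, for every $r$, identifiability can fail in part 1 of Corollary \ref{batchcor} when $\mu r(p_{\rm col}+p_{\rm row})=1/2$.
\end{prop}
{\em Proof:} See Appendix \ref{pfsharp}.

Thus no condition $c_1\theta+c_2p<1/2$ with $\min(c_1,c_2)<1$ is sufficient, for any algorithm. The first example shows that the sum cannot be replaced by a maximum.

\subsection{Result for the fast algorithm}
\begin{theorem}\label{fast}
Assume Models \ref{msupp} and \ref{mdata} with (G), and $s\max_{i,j}(\Pi_j)_{ii}\le3\cdot10^{-7}$. There are $p_0,C_0>0$, depending only on $b,\chi,\gamma$, for which the following holds. Let $p\le p_0$ and $\alpha=\lceil C_0(r+\log n)\rceil$. Let $\varepsilon>0$ and $x_{\max}$ satisfy, for all $u$,
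\[
\|W_u\|\le\varepsilon\sqrt\alpha,\qquad\|W_u\|_{2,\infty}\le\varepsilon\sqrt{\alpha/s},\qquad\|S_u\|_F\le x_{\max}.
\]
Set $\xi=3600\varepsilon$, and assume $\zeta=3\xi/\sqrt{\lambda^-}\le1/24$. Then, with probability at least $1-t_{\max}n^{-10}$, Algorithm 2 satisfies conclusions 1--3 of Theorem \ref{main}, with the bound in conclusion 2 replaced by $4(\|w_t\|+d_t)+\varepsilon$. The supports may depend on the data. The algorithm uses $O(n\alpha)$ memory and, on average, $O(n\alpha\log(2+\sqrt s\,x_{\max}/\varepsilon))$ operations per frame.
\end{theorem}
{\em Proof:} See Sec.~\ref{pffast}. Without noise, $\varepsilon$ can be taken arbitrarily small and the delay does not change.

\subsection{Discussion}
{\bf Comparison. } The table takes $\chi=1$ and treats $b,\gamma,\delta$ as constants. Here $\varepsilon$ is the target accuracy and $\theta=\mu rs/n$.
\begin{center}\small
\begin{tabular}{l|l|l|l}
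 & Initialization, slow change, large outliers & Outlier condition & Delay\\\hline
\cite{zlv} & needed & $\theta\le0.045$, $p\le10^{-4}$, motion model & ${\rm poly}(r,\log n,1/\varepsilon)$\\
\cite{norst,norst2} & needed & $\theta\le c$, $p\le c/f^2$ & $f^2r\log n\log(1/\varepsilon)$\\
Theorem \ref{main} & not needed & $\theta+p<1/2$ & (B) $r\log n$, (G) $r+\log n$\\
Theorem \ref{fast} & not needed & $\theta\le c$, $p\le c$ & (G) $r+\log n$
\end{tabular}
\end{center}

{\bf Slow subspace change. } Slow change is not assumed, but it helps when it is present. The term $\|(I-\Pi_{j-1})\ell_t\|$ in conclusion 2 is the size of $\ell_t$ along the new directions. It plays the role of $\sqrt{r_{\rm new}}\gamma_{\rm new}$ in the error bound of \cite{zlv}.

{\bf What is not improved. } The semidefinite program has polynomial size but is too large for practice, and the fast algorithm does not reach the sharp constant. Since our noise is adversarial, Theorem \ref{main} depends on its total energy. The subspace bound of \cite{norst} for independent noise depends on the top eigenvalue of the noise covariance, and can be smaller by a factor of order $\sqrt r$. Our pointwise bound contains $\|a_t\|$, which is typically of order $\sqrt r$; the mean-square bound does not.

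{\bf Differences in the data model. } The model of \cite{zlv} lets the covariance vary within an epoch without paying our factor $\chi$. It also does not restart the AR recursion at $t_j$. To cover this, the carry-over $b^{t-t_j+1}\ell_{t_j-1}$ must be counted in $w_t$. Its total energy is at most $b^2\|\ell_{t_j-1}\|^2/(1-b^2)$.

\section{The algorithms}\label{algos}

\subsection{The block program}\label{sdp}
A {\em pseudo-expectation} is a linear functional $\pE$ on polynomials of degree at most six in $(z,y)\in\R^n\times\R^n$ such that $\pE1=1$ and $\pE q\ge0$ for all $q\in\cC$. An example is evaluation at a point where $z$ is the indicator of at most $s$ coordinates.

The program takes $M\in\R^{n\times\alpha}$ and $s,\theta,\eta,\varepsilon$. Its variables are matrices $Q\in\R^{n\times n}$ and $Y\in\R^{n\times\alpha}$, symmetric matrices $K_1,\dots,K_n$ of order $n+\alpha$, and pseudo-expectations $\pE_1,\dots,\pE_\alpha$. Let $k_i'$ be row $i$ of $[Q\ Y]$, and let $K=\sum_iK_i$. The constraints are:
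\begin{itemize}
\item[(P1)] $K_i\succeq k_ik_i'$ for all $i$, and the first $n$ rows of $K$ form $[Q\ Y]$;
\item[(P2)] $\sum_iz_i\,v'K_iv\lec\theta\,v'Kv$, as polynomials in $(z,v)\in\R^n\times\R^{n+\alpha}$;
\item[(P3)] $\pE_ty_i=Y_{it}$ and $\pE_ty_i^2=(K_i)_{n+t,n+t}$ for all $i,t$;
\item[(P4)] $\sum_t\pE_t[z_i\,yy']\preceq\eta\sum_t\pE_t[yy']$ for all $i$;
\item[(P5)] $\sum_{i,t}\pE_t[(1-z_i)(M_{it}-y_i)^2]\le\varepsilon^2$.
\end{itemize}
The output is the matrix $Y$ of any feasible point. One should think of $Q$ as the projector onto $\range(L)$, and of $(z,y)$ under $\pE_t$ as the outlier support and the clean value of column $t$.

Membership in $\cC$ is expressed by two positive semidefinite Gram matrices and linear equations. Nonnegativity on $\cC$ is expressed by two positive semidefinite moment matrices and linear equations. All these matrices have order $O((n+\alpha)^3)$, so this is a semidefinite program of polynomial size.

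\subsection{Algorithm 1}
The parameters are $\alpha,s,\theta,\delta,\epsilon_w$, together with $\xi$ and $\zeta$ from Theorem \ref{main}. Start with $\hat\Pi_0=\tilde\Pi_0=0$. At each time $t$, do the following.
\begin{enumerate}
\item {\em Sparse recovery.} With $\Phi=I-\hat\Pi_{t-1}$, compute
\begin{equation}\label{decoder}
\hat x_t\in\arg\min_x\ s^{-1/2}\|x\|_1+7\|\Phi(m_t-x)\|,\qquad\hat\ell_t=m_t-\hat x_t .
\end{equation}
\item {\em Block estimate.} If $t=u\alpha$, run the block program on $M_u$ with $\eta=\frac12-\delta-\theta$ and $\varepsilon=\epsilon_w\sqrt\alpha$. Call the output $Y_u$, and put $Y_u=0$ if the program is infeasible. Let $\tilde\Pi_u$ project onto the left singular vectors of $Y_u$ with singular values greater than $\xi\sqrt\alpha$.
\item {\em Subspace update.} If $t=u\alpha$ and $\|\tilde\Pi_u-\tilde\Pi_{u-1}\|\le2\zeta$, {\em accept} block $u$ and set $\hat\Pi_t=\tilde\Pi_u$. Otherwise keep $\hat\Pi_t=\hat\Pi_{t-1}$. Declare a change at the end of every block that is not accepted.
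\end{enumerate}
The offline estimate $\hat x_t^{\rm off}$ is given by \eqref{decoder} with $\Phi=I-UU'$. Here $U$ contains the left singular vectors of $[\hat\Pi_{t-1}\ \hat\Pi_{t+3\alpha-1}]$ with singular values greater than $8\zeta/\delta$.

\subsection{Algorithm 2}
This is Algorithm 1 with $\xi,\zeta$ from Theorem \ref{fast} and with both convex programs replaced.

In place of \eqref{decoder}, start from $x=0$ and repeat $x\leftarrow\mathcal H_s(m_t-\hat\Pi_{t-1}(m_t-x))$ for $\lceil\log_2(2+x_{\max}/\varepsilon)\rceil$ steps. The map $\mathcal H_s$ keeps the $s$ entries of largest magnitude.

In place of the block program, set $\sigma=\varepsilon\sqrt{\alpha/s}$, $X=M_u$ and $\rho=\max(x_{\max},24\sigma)$, and repeat the following.
\begin{enumerate}
\item Let $Y$ be the part of the SVD of $X$ with singular values greater than $72\sqrt s\,\rho$. If $\rho<48\sigma$, return $Y_u=Y$.
\item With $R=M_u-Y$, consider the linear system in $z,\bar z\in\R_{\ge0}^{n\times\alpha}$ given by
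\begin{equation}\label{lp}
z_{it}+\bar z_{it}\ge1,\qquad\sum_iz_{it}\le s,\qquad\sum_tz_{it}\le p\alpha,\qquad\sum_t\bar z_{it}R_{it}^2\le(\rho/6)^2 .
\end{equation}
Use Fact \ref{young} to solve it with the three upper bounds relaxed by a factor $3/2$. If it is reported infeasible, return $Y_u=0$.
\item Let $\hat\Omega=\{(i,t):z_{it}\ge1/2\}$. Set $X$ equal to $Y$ on $\hat\Omega$ and to $M_u$ elsewhere, and halve $\rho$.
\end{enumerate}

\section{Proof Outline}\label{outline}
Each block is solved from scratch, so errors do not propagate between blocks. The main task is to prove Theorem \ref{batch}, and its proof is modeled on the following uniqueness argument.

Suppose that $L+S=\tilde L+\tilde S$, and that both decompositions satisfy the hypotheses of that theorem. Let $\Omega,\tilde\Omega$ be the two outlier supports, let $\tilde\Pi$ project onto $\range(\tilde L)$, and put $H=L-\tilde L$. Then
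\[
H=\tilde\Pi H+(I-\tilde\Pi)L
\]
is an orthogonal decomposition. The columns of the first term lie in a dense subspace, so at most a fraction $\theta$ of its energy is on $\Omega$. The rows of the second term lie in the row space of $L$, so by \eqref{load} at most a fraction $\eta$ of its energy is on $\Omega$. By Cauchy--Schwarz, $\|H_\Omega\|_F^2\le(\theta+\eta)\|H\|_F^2$. Exchanging the two decompositions gives the same bound on $\tilde\Omega$. Since $H$ vanishes outside $\Omega\cup\tilde\Omega$ and $2(\theta+\eta)<1$, we get $H=0$. No singular value of $L$ enters, which is why the condition number disappears.

The constraints of the block program keep this argument valid when $(\tilde L,\tilde S)$ is replaced by a feasible point. The bound on $\Omega$ uses (P1) and (P2), and the bound on $\tilde\Omega$ uses (P4). Constraint (P3) makes both bounds refer to the same error.

\subsection{Novelty in proof techniques}
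Turning an identifiability proof into a semidefinite program is the sum-of-squares method of robust statistics \cite{hl,kss}. That low-degree proofs certify the denseness of random subspaces up to dimension $\sqrt n$ is due to Barak et al.~\cite{bbhksz}, and our proof of that case follows theirs in using the covariance estimates of Adamczak et al.~\cite{alpt}. The projected sparse recovery step comes from ReProCS. We run it with the square-root Lasso \cite{bcw}, and Lemma \ref{cs} is a form of the sharp restricted isometry bound of \cite{cz}. Algorithm 2 borrows decreasing thresholds from \cite{altproj}, row and column sparsification from \cite{rpcagd}, and iterative hard thresholding from \cite{bd}.

The new ingredients are the decomposition above, which pairs the column space of one solution with the row space of the other, the condition \eqref{load} and its relaxation, and the contraction in the norm $\|\cdot\|_{2,\infty}$ in Sec.~\ref{pffast}.

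\section{Proof of Theorem \ref{main} and Corollary \ref{offline}}\label{pfmain}

\subsection{Definitions and main lemmas}
Call a block {\em regular} if it lies inside one epoch. For such a block let $A_u=\sum_{t\in\J_u}a_ta_t'$. Put $\beta=1/(1-b^2)\ge1$ and $u_j=\lceil t_j/\alpha\rceil$.

\begin{lem}[Energy of the corrupted frames]\label{energy}
Assume Model \ref{mdata}, $0<\delta\le1/4$, $\chi p\le1/2$, and condition (b) of Theorem \ref{main}. Fix a regular block and $n$ subsets of it, each of size at most $p\alpha$. With probability at least $1-n^{-10}$,
\[
\tfrac78\beta\alpha I\preceq A_u\preceq\tfrac{17}{16}\chi\beta\alpha I,\qquad\sum_{t\in\I}a_ta_t'\preceq(\chi p+\delta)A_u
\]
for each of these subsets $\I$. If (G) holds and $p\log(e/p)\le c\delta/\gamma^2$, the same is true simultaneously for all subsets of size at most $p\alpha$.
\end{lem}

\begin{lem}[Subspace update]\label{track}
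Suppose that $\zeta=3\xi/\sqrt{\lambda^-}<1/3$, and that every regular block satisfies $A_u\succeq\frac78\alpha I$ and $\|Y_u-L_u\|\le\xi\sqrt\alpha$. Then conclusions 1 and 3 of Theorem \ref{main} hold. For every $t$ in epoch $j$, the projector $\hat\Pi_{t-1}$ is within $3\zeta$ of $\Pi_{j-1}$ or of $\Pi_j$, and $\|(I-\hat\Pi_{t-1})\ell_t\|\le d_t$.
\end{lem}

\begin{lem}[Sparse recovery]\label{cs}
Let $\hat\Pi$ be an orthogonal projector with $\sqrt2\,\|I_\T'\hat\Pi\|\le1-\delta$ for all $|\T|\le s$, and let $\Phi=I-\hat\Pi$. Then \eqref{decoder} gives $\|\hat x_t-x_t\|\le(7/\delta)\|\Phi(\ell_t+w_t)\|$.
\end{lem}

Lemma \ref{energy} is proved in Appendix \ref{pfenergy}, and the other two in Sec.~\ref{pflems}.

\subsection{Proof of the theorem and the corollary}
\begin{proof}[Proof of Theorem \ref{main}]
Apply Lemma \ref{energy} to every regular block with the sets $\Omega_{u,i}$. Under the first option in (d) we condition on the supports, and under the second we use the simultaneous version. The total failure probability is at most $t_{\max}n^{-10}$. The rest of the proof is deterministic.

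By (a), $\chi p+\delta\le\eta$. Conjugating by $P_j\Lambda_j^{1/2}$ shows that $L_u$ satisfies \eqref{load}. Also $\range(L_u)=\range(P_j)$, since $A_u\succ0$. Theorem \ref{batch} gives $\|Y_u-L_u\|_F\le\xi\sqrt\alpha$ for every regular block. Lemma \ref{track} now gives conclusions 1 and 3.

For $|\T|\le s$, Lemma \ref{track} and conditions (a) and (c) give
\[
\sqrt2\,\|I_\T'\hat\Pi_{t-1}\|\le\sqrt{2\theta}+3\sqrt2\,\zeta\le(1-2\delta)+\delta/\sqrt2\le1-\delta .
\]
So Lemma \ref{cs} applies and gives conclusion 2.

Finally let $\J_{u+1}\subseteq[t_j+3\alpha,t_{j+1})$. Then blocks $u-1$ and $u$ lie in epoch $j$, so block $u$ is accepted and $\Phi=I-\tilde\Pi_u$ throughout $\J_{u+1}$. Since $\tilde\Pi_uY_u$ is a best rank-$r_j$ approximation of $Y_u$, we have $\|\Phi Y_u\|_F\le\|Y_u-L_u\|_F$. Hence $\|\Phi L_u\|_F\le2\xi\sqrt\alpha$. Lemma \ref{energy} gives $A_{u+1}\preceq2\chi A_u$, so $\|\Phi L_{u+1}\|_F^2\le8\chi\alpha\xi^2$. By Lemma \ref{cs}, the root mean square error is at most $(7/\delta)(\epsilon_w+\sqrt{8\chi}\,\xi)\le35\sqrt\chi\,\delta^{-3/2}\epsilon_w$.
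\end{proof}

\begin{proof}[Proof of Corollary \ref{offline}]
Let $t$ be in epoch $j$. At least one of $t$ and $t+3\alpha$ lies in $[t_j+3\alpha,t_{j+1})$. By Lemma \ref{track}, one of $\hat\Pi_{t-1}$ and $\hat\Pi_{t+3\alpha-1}$ is therefore within $\zeta$ of $\Pi_j$, and the other is within $3\zeta$ of some $\Pi_k$ with $|k-j|\le1$. Let $\Pi$ project onto $\range(\Pi_j)+\range(\Pi_k)$. Fact \ref{svd}, with perturbation $4\zeta$ and threshold $8\zeta/\delta$, gives
\[
\|(I-\Pi)U\|\le\delta/2,\qquad\|(I-UU')\Pi_j\|\le9\zeta/\delta .
\]
If $\zeta=0$, both bounds hold because $UU'=\Pi$. Thus $\sqrt2\,\|I_\T'U\|\le1-2\delta+\delta/\sqrt2\le1-\delta$, and Lemma \ref{cs} finishes the proof.
\end{proof}

\subsection{Proofs of the main lemmas}\label{pflems}
\begin{proof}[Proof of Lemma \ref{track}]
Let block $u$ lie in epoch $j$. Then $L_u$ has rank $r_j$, and its smallest nonzero singular value is at least $\sqrt{7\alpha\lambda^-/8}>2\xi\sqrt\alpha$. By Weyl's inequality, $\tilde\Pi_u$ has rank $r_j$. Moreover $\|(I-\tilde\Pi_u)L_u\|\le2\xi\sqrt\alpha$. Using $A_u\succeq\frac78\alpha I$, and then the equality of the ranks, we obtain
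\begin{equation}\label{reg}
\|(I-\tilde\Pi_u)P_j\Lambda_j^{1/2}\|\le3\xi,\qquad\|\tilde\Pi_u-\Pi_j\|=\|(I-\tilde\Pi_u)P_j\|\le\zeta .
\end{equation}
So block $u$ is accepted whenever blocks $u-1$ and $u$ lie in the same epoch. A change can therefore be declared only at the times $u_j\alpha$ and $(u_j+1)\alpha$, which are in $[t_j,t_j+2\alpha)$.

Epochs have length at least $3\alpha$. Hence blocks $u_j+1$ and $u_j+2$ lie in epoch $j$. For $j\ge1$, blocks $u_j-2$ and $u_j-1$ lie in epoch $j-1$, so block $u_j-1$ is accepted. For $j=0$, the initialization $\hat\Pi_0=\tilde\Pi_0=\Pi_{-1}$ plays the role of that block. If blocks $u_j$ and $u_j+1$ are both accepted, the triangle inequality gives $\|\Pi_j-\Pi_{j-1}\|\le6\zeta$. This proves conclusion 3.

If $t\in[t_j+3\alpha,t_{j+1})$, then $t-1\ge(u_j+2)\alpha$, so the last completed block lies in epoch $j$ and is accepted. Now \eqref{reg} gives conclusion 1 and the bound by $d_t$. If $t\in[t_j,t_j+3\alpha)$, then the last accepted block is $u_j-1$, or $u_j$, or a block inside epoch $j$. In the first two cases $\|\hat\Pi_{t-1}-\Pi_{j-1}\|\le3\zeta$, and in the third $\|\hat\Pi_{t-1}-\Pi_j\|\le\zeta$. Each case gives the bound by $d_t$.
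\end{proof}

\begin{proof}[Proof of Lemma \ref{cs}]
Let $h=\hat x_t-x_t$, and assume $h\ne0$. Put $\epsilon=\|\Phi(\ell_t+w_t)\|$ and $\phi=\|\Phi h\|$. Let $\T$ index the $s$ entries of $h$ of largest magnitude, and put $h_1=\|h_\T\|$ and $h_2=\|h_{\T^c}\|$. Since $x_t$ is $s$-sparse, $\|x_t+h\|_1-\|x_t\|_1\ge\|h_{\T^c}\|_1-\|h_\T\|_1$. Comparing the objective at $\hat x_t$ and at $x_t$ gives
\[
s^{-1/2}\|h_{\T^c}\|_1\le s^{-1/2}\|h_\T\|_1+14\epsilon-7\phi .
\]
Every entry outside $\T$ has magnitude at most $\|h_\T\|_1/s$. Therefore
\begin{equation}\label{cone}
h_2\le\sqrt{\|h_\T\|_1\|h_{\T^c}\|_1/s}\le\frac{\|h_\T\|_1+\|h_{\T^c}\|_1}{2\sqrt s}\le h_1+7\epsilon-3.5\phi .
\end{equation}
On the other hand, $h=\hat\Pi h+\Phi h$ gives $\|h\|-\sqrt2h_1\ge\delta\|h\|-\sqrt2\phi$. From $h_1^2+h_2^2=\|h\|^2$ we get
\[
h_2-h_1=\frac{\|h\|+\sqrt2h_1}{h_1+h_2}\,\big(\|h\|-\sqrt2h_1\big),
\]
and the fraction lies in $[1,1+\sqrt2]$. Thus $h_2-h_1\ge\delta\|h\|-(2+\sqrt2)\phi$. Since $2+\sqrt2<3.5$, comparison with \eqref{cone} yields $\delta\|h\|\le7\epsilon$.
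\end{proof}

\section{Proof of Theorem \ref{batch} and Corollary \ref{batchcor}}\label{pfbatch}
Let $\Pi$ project onto $\range(L)$, and let $\Omega=\{(i,t):i\in\T_t\}$. We use the identity
\begin{equation}\label{wcs}
(\theta+\eta)\Big(\frac{q_1^2}\theta+\frac{q_2^2}\eta\Big)-(q_1+q_2)^2=\frac{(\eta q_1-\theta q_2)^2}{\theta\eta}.
\end{equation}

\subsection{Feasibility}
Take $Q=\Pi$, $Y=L$ and $K_i=k_ik_i'$, and let $\pE_t$ be evaluation at $(z,y)=(1_{\T_t},\ell_t)$. Then $K=[\Pi\ L]'[\Pi\ L]$, whose first $n$ rows are $[\Pi\ L]$. So (P1) holds. Substituting $y=[\Pi\ L]v$ in the definition of denseness gives (P2). Constraint (P3) is immediate, (P4) is \eqref{load}, and the sum in (P5) is $\|W_{\Omega^c}\|_F^2\le\varepsilon^2$.

From now on fix any feasible point, and define
\[
D_{it}=\pE_t(L_{it}-y_i)^2,\qquad D=\sum_{i,t}D_{it}.
\]

\subsection{The error on the true support}
We claim that
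\begin{equation}\label{step1}
\sum_{(i,t)\in\Omega}D_{it}\le(\theta+\eta)D .
\end{equation}
By (P1) there is a random matrix $[\mathbf Q\ \mathbf Y]$ whose $i$-th row is Gaussian with mean $k_i$ and covariance $K_i-k_ik_i'$. In this subsection $\E$ refers only to this auxiliary matrix. Put $H=L-\mathbf Y$. By (P3), $\E H_{it}^2=D_{it}$. By Jensen's inequality,
\begin{equation}\label{jensen}
\|L-Y\|_F^2\le\E\|H\|_F^2=D .
\end{equation}

Write $H=F+G$, where $F=\mathbf QL-\mathbf Y$ and $G=(I-\mathbf Q)L$. Column $t$ of $F$ is $[\mathbf Q\ \mathbf Y]v_t$, where $v_t=(\ell_t',-e_t')'$. We have $\E[\mathbf Q\ \mathbf Y]'[\mathbf Q\ \mathbf Y]=K$. So the second part of (P1) says that $\E(I-\mathbf Q)'[\mathbf Q\ \mathbf Y]=0$. Multiplying by $\ell_t'$ on the left and $v_t$ on the right, and summing over $t$, gives $\E\langle G,F\rangle=0$. Therefore
\begin{equation}\label{pyth}
\E\|F\|_F^2+\E\|G\|_F^2=D .
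\end{equation}

Since $\E F_{it}^2=v_t'K_iv_t$, evaluating (P2) at $(1_{\T_t},v_t)$ and summing over $t$ gives $\E\|F_\Omega\|_F^2\le\theta\,\E\|F\|_F^2$. For every outcome, each row of $G$ has the form $v'L$ for some $v\in\R^n$. So \eqref{load} gives $\|G_\Omega\|_F^2\le\eta\|G\|_F^2$. Now apply \eqref{wcs} to $F_{it}+G_{it}$, sum over $\Omega$, take expectations and use \eqref{pyth}. This proves \eqref{step1}.

\subsection{The error on the estimated support}
We claim that
\begin{equation}\label{step2}
\sum_{i,t}\pE_t[z_i(L_{it}-y_i)^2]\le(\theta+\eta)D .
\end{equation}
Put $\Phi=I-\Pi$ and $h_t=\ell_t-y$. Since $\Phi\ell_t=0$, we have the polynomial identities $h_t=\Pi h_t-\Phi y$ and $\|h_t\|^2=\|\Pi h_t\|^2+\|\Phi y\|^2$. By \eqref{wcs} and \eqref{rules},
\begin{equation}\label{split}
z_i(h_t)_i^2\lec(\theta+\eta)\Big(\frac{z_i(\Pi h_t)_i^2}\theta+\frac{z_i(\Phi y)_i^2}\eta\Big).
\end{equation}
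Denseness, with $h_t$ substituted for $y$, gives
\[
\sum_i\pE_t[z_i(\Pi h_t)_i^2]\le\theta\,\pE_t\|\Pi h_t\|^2\qquad\text{for each }t .
\]
Testing the $i$-th constraint of (P4) against the fixed vector $\Phi e_i$ gives
\[
\sum_t\pE_t[z_i(\Phi y)_i^2]\le\eta\sum_t\pE_t(\Phi y)_i^2\qquad\text{for each }i .
\]
Apply $\pE_t$ to \eqref{split} and sum over $i$ and $t$. By the last two displays, the result is at most $(\theta+\eta)\sum_t\pE_t(\|\Pi h_t\|^2+\|\Phi y\|^2)=(\theta+\eta)D$. This proves \eqref{step2}.

\subsection{The remaining entries}
For $(i,t)\notin\Omega$ we have $L_{it}-y_i=(M_{it}-y_i)-W_{it}$. By \eqref{rules},
\[
(1-z_i)(L_{it}-y_i)^2\lec2(1-z_i)(M_{it}-y_i)^2+2W_{it}^2 .
\]
With (P5) this gives $\sum_{(i,t)\notin\Omega}\pE_t[(1-z_i)(L_{it}-y_i)^2]\le4\varepsilon^2$. Every term on the left of \eqref{step2} is nonnegative. So $\sum_{(i,t)\notin\Omega}D_{it}\le(\theta+\eta)D+4\varepsilon^2$. Adding \eqref{step1},
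\[
D\le2(\theta+\eta)D+4\varepsilon^2\le(1-2\delta)D+4\varepsilon^2 .
\]
Thus $D\le2\varepsilon^2/\delta$, and \eqref{jensen} proves Theorem \ref{batch}. \hfill$\square$

\begin{proof}[Proof of Corollary \ref{batchcor}]
For part 1, any set $\I$ of columns satisfies
\[
\sum_{t\in\I}\ell_t\ell_t'=U\Sigma(V'I_\I I_\I'V)\Sigma U'\preceq(|\I|\mu r/\alpha)\,LL' .
\]
With Proposition \ref{dense}, this shows that Theorem \ref{batch} applies to any positive $\theta\ge\mu rp_{\rm col}$ and $\eta\ge\mu rp_{\rm row}$ with sum less than $1/2$.

For part 2, take $c$ small and $n$ large. Proposition \ref{dense} gives denseness with $\theta=1/8$. Apply the simultaneous version of Lemma \ref{energy} to the rows of $G_2$, with $b=0$, $\chi=\gamma=1$, $\alpha=n$, $p=c$ and $\delta=1/16$. This gives \eqref{load} with $\eta=1/8$ for all admissible supports.
\end{proof}

\section{Proof of Theorem \ref{fast}}\label{pffast}
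Apply the simultaneous version of Lemma \ref{energy} with $4p$ in place of $p$ and with $\delta=1/1152$. Choose $p_0$ so that it applies and $4\chi p_0\le1/1152$. With the stated probability, every regular block has $A_u\succeq\frac78\alpha I$, and a basis matrix $V$ for the row space of $L_u$ satisfies
\begin{equation}\label{spread}
\|V'I_\I\|\le1/24\qquad\text{whenever }|\I|\le4p\alpha .
\end{equation}
Fix a regular block, drop the subscript $u$, and let $\Omega$ be the support of $S$. Every round has $\rho\ge24\sigma$. We show by induction that every round starts with
\begin{equation}\label{inv}
X=L+W+E,\qquad\|E\|_{2,\infty}\le\rho,\qquad E\text{ has at most $4s$ nonzeros per column and $4p\alpha$ per row.}
\end{equation}
In the first round this holds with $E=S$.

{\bf The SVD step. } Cauchy--Schwarz in each column gives $\|E'v\|^2\le4s\sum_{i,t}E_{it}^2v_i^2\le4s\rho^2\|v\|^2$. Also $\|W\|\le\sqrt s\,\sigma$. Hence $\|X-L\|\le3\sqrt s\,\rho$, and
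\begin{equation}\label{opY}
\|Y-L\|\le75\sqrt s\,\rho .
\end{equation}
Write $Y=X\hat V\hat V'$, where $\hat V$ contains the retained right singular vectors. Fact \ref{svd}, applied to the transposes, gives $\|L(I-\hat V\hat V')\|\le75\sqrt s\,\rho$ and $\|(I-VV')\hat V\|\le1/24$. Now put
\[
\Delta=Y-L-W=-L(I-\hat V\hat V')-W(I-\hat V\hat V')+E\hat V\hat V' .
\]
The columns of the first term lie in $\range(P_j)$. So its rows have norm at most $75\sqrt{3\cdot10^{-7}}\,\rho\le\rho/24$. The rows of the second term have norm at most $\sigma\le\rho/24$. By \eqref{spread}, a row $e'$ of $E$ satisfies $\|\hat V'e\|\le\|V'e\|+\|e\|/24\le\rho/12$. Therefore $\|\Delta\|_{2,\infty}\le\rho/6$.

{\bf The support step. } We have $R=S-\Delta$, so $z=1_\Omega$ and $\bar z=1-z$ solve \eqref{lp}. The solver therefore returns a solution of the relaxed system. The set $\hat\Omega$ has at most $3s$ positions per column and $3p\alpha$ per row. Outside $\hat\Omega$ we have $\bar z_{it}>1/2$, so $\|R_{\hat\Omega^c}\|_{2,\infty}\le\sqrt3\,\rho/6$. The new error matrix is $\Delta+R_{\hat\Omega^c}$. It vanishes outside $\Omega\cup\hat\Omega$, and its rows have norm at most $(1+\sqrt3)\rho/6<\rho/2$. This proves \eqref{inv} for the next round.

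At termination $\rho<48\sigma$. So \eqref{opY} gives $\|Y-L\|\le3600\varepsilon\sqrt\alpha=\xi\sqrt\alpha$, and Lemma \ref{track} applies.

{\bf The per-frame step. } Write $\hat\Pi=\hat\Pi_{t-1}$. By Lemma \ref{track}, $\|\hat\Pi I_\T\|\le\sqrt{6\cdot10^{-7}}+3\zeta\le1/4$ for $|\T|\le2s$. The argument of $\mathcal H_s$ is
\[
v=x_t+(I-\hat\Pi)(\ell_t+w_t)+\hat\Pi(x-x_t).
\]
Since $\mathcal H_s(v)$ is a best $s$-sparse approximation of $v$,
\[
\|\mathcal H_s(v)-x_t\|\le2\|v-x_t\|\le2(\|w_t\|+d_t)+\tfrac12\|x-x_t\| .
\]
Iterating gives the claimed bound.

{\bf Cost. } A block takes $O(\log(2+x_{\max}/\sigma))$ rounds. A round takes $O(n\alpha^2)$ operations for the SVD. It takes $O(n\alpha\log(n\alpha))=O(n\alpha^2)$ operations for \eqref{lp}, in which each variable occurs in at most three constraints. Projectors are stored as basis matrices with at most $\alpha$ columns. So the acceptance test costs $O(n\alpha^2)$ and a thresholding step costs $O(n\alpha)$. \hfill$\square$

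\section{Conclusions}
Online RPCA can be solved from a cold start, for subspace changes and outliers of any size, with a delay that is linear in $r+\log n$ for sub-Gaussian data. The condition $\mu rs/n+p<1/2$ is the best linear condition on the two outlier fractions. We have not determined the full identifiability region, which may contain points beyond this line. It also remains open whether the sharp constant, or a constant column fraction for random subspaces, can be reached at the cost of Algorithm 2.

\appendices
\renewcommand{\thetheorem}{\thesection.\arabic{theorem}}

\section{Preliminaries}
The constants in this appendix are absolute, and $\omega>0$ is arbitrary.

\begin{fact}\label{svd}
Let $\|A-A_0\|\le\epsilon$, and let $\Pi_0$ project onto $\range(A_0)$. Let $U$ contain the left singular vectors of $A$ with singular values greater than $\tau>0$. Then $\|(I-UU')A_0\|\le\tau+\epsilon$ and $\|(I-\Pi_0)U\|\le\epsilon/\tau$.
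\end{fact}
The first bound is the triangle inequality. For the second, write $U=AV\Sigma^{-1}$ using the retained part of the SVD, and note that $(I-\Pi_0)A=(I-\Pi_0)(A-A_0)$.

\begin{fact}[Matrix Bernstein \cite{tropp}]\label{bern}
Let $Z_k$ be independent, zero-mean, symmetric matrices of order at most $r$, with $\|Z_k\|\le R$ and $\|\sum_k\E Z_k^2\|\le v$. Then $\|\sum_kZ_k\|\le2(\sqrt{v\omega}+R\omega)$ with probability at least $1-2re^{-\omega}$.
\end{fact}

\begin{fact}[Hanson--Wright \cite{rv}]\label{hw}
Let $\varphi$ have independent entries with $\E e^{\lambda\varphi_k}\le e^{\gamma^2\lambda^2/2}$ for all real $\lambda$. For a fixed matrix $H$, with probability at least $1-2e^{-\omega}$,
$|\varphi'H\varphi-\E\varphi'H\varphi|\le C\gamma^2(\|H\|_F\sqrt\omega+\|H\|\omega)$.
\end{fact}

\begin{fact}[\cite{ds,lm}]\label{gauss}
A standard Gaussian $n\times r$ matrix with $r\le n/16$ has smallest singular value at least $\sqrt n/2$ with probability at least $1-e^{-n/32}$. A standard Gaussian $g\in\R^r$ satisfies $\|g\|^2\le2r+3\omega$ with probability at least $1-e^{-\omega}$.
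\end{fact}

\begin{fact}[{\cite[Theorem 1]{alpt}, with as many vectors as dimensions}]\label{alptfact}
Let $X_1,\dots,X_n\in\R^n$ be independent, and let $\psi,\kappa\ge1$. Suppose that $\E\exp(|v'X_i|/\psi)\le2$ for all $i$ and all unit $v$, and that $\max_i\|X_i\|\le\kappa\sqrt n$ with probability at least $1-e^{-\sqrt n}$. Then, with probability at least $1-2e^{-c\sqrt n}$,
\[
\sup_{\|v\|=1}\Big|\sum_i\big((v'X_i)^2-\E(v'X_i)^2\big)\Big|\le C(\psi+\kappa)^2n .
\]
\end{fact}

\begin{fact}[\cite{young}]\label{young}
Consider a system $Az\le a$, $Bz\ge a^*$, $z\ge0$ with nonnegative coefficients and $N$ constraints, in which each variable occurs in at most $k$ constraints. In $O(Nk\log N)$ operations one can either find $z\ge0$ with $Az\le\frac32a$ and $Bz\ge a^*$, or correctly report that the system is infeasible.
\end{fact}

\section{Proof of Lemma \ref{energy}}\label{pfenergy}
For a fixed $\I\subseteq\J_u$, put $Z_\I=\sum_{t\in\I}(a_ta_t'-\E a_ta_t')$. We first show that
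\begin{equation}\label{dev}
\|Z_\I\|\le\delta\alpha/4\quad\text{with probability at least }1-n^{-12}.
\end{equation}
Within this proof, set $\nu_\tau=0$ for $\tau$ before the start $t_j$ of the epoch.

{\bf Case (B). } Let $q_\tau=\sum_{t\in\I,\,t\ge\tau}b^{2(t-\tau)}$. Then $0\le q_\tau\le\beta$ and $\sum_\tau q_\tau\le\beta\alpha$. Expanding $a_t$ gives
\[
Z_\I=\sum_\tau q_\tau(\nu_\tau\nu_\tau'-\E\nu_\tau\nu_\tau')+\sum_{k\ge1}b^k\sum_\tau q_\tau(\nu_\tau\nu_{\tau-k}'+\nu_{\tau-k}\nu_\tau') .
\]
Regard the first sum as the term of lag $k=0$. For $k\ge1$, split the inner sum according to the parity of $\lfloor\tau/k\rfloor$. Within each half the pairs $\{\tau-k,\tau\}$ are disjoint, so the summands are independent and have mean zero.

Every summand has norm at most $2\beta\gamma^2r$. Using $(N+N')^2\preceq2NN'+2N'N$, its expected square is at most $4q_\tau^2\chi\gamma^2rI$. Apply Fact \ref{bern} to each of these sums, with $v=4\beta^2\chi\gamma^2r\alpha$ and $\omega=20(k+1)\log n$. The total failure probability is at most $\sum_{k\ge0}4rn^{-20(k+1)}\le n^{-12}$. Since $\sum_k(k+1)|b|^k<\infty$, we get
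\[
\|Z_\I\|\le C\big(\sqrt{\chi\gamma^2r\alpha\log n}+\gamma^2r\log n\big).
\]
Condition (b) now gives \eqref{dev}.

{\bf Case (G). } For a unit vector $v$, put $\varphi_\tau=v'\nu_\tau$. Then $\sum_{t\in\I}(v'a_t)^2=\|B\varphi\|^2$, where $B_{t\tau}=b^{t-\tau}$ for $t_j\le\tau\le t$, $t\in\I$, and $B_{t\tau}=0$ otherwise. The absolute row and column sums of $B$ are at most $(1-|b|)^{-1}$. So $\|B'B\|\le C$ and $\|B'B\|_F\le C\sqrt{|\I|}$.

The unit sphere has a $1/4$-net of size at most $9^r$, and $\|Z_\I\|$ is at most twice the maximum of $|v'Z_\I v|$ over this net. By Fact \ref{hw},
\begin{equation}\label{devG}
\|Z_\I\|\le C\gamma^2\big(\sqrt{|\I|\omega}+\omega\big)\quad\text{with probability at least }1-2\cdot9^re^{-\omega}.
\end{equation}
Taking $\omega=3r+20\log n$ gives \eqref{dev}.

There are at most $(e/p)^{p\alpha}$ subsets of size at most $p\alpha$. For these, take $\omega=3r+20\log n+p\alpha\log(e/p)$, which is at least $|\I|$. The bound in \eqref{devG} is then at most $2C\gamma^2\omega$. This is at most $\delta\alpha/4$ under condition (b) and $p\log(e/p)\le c\delta/\gamma^2$. By a union bound, \eqref{dev} holds for all these subsets at once.

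{\bf Conclusion. } With probability at least $1-n^{-10}$, the bound in \eqref{dev} holds for $\J_u$ and for all the required subsets. We have $\beta(1-b^{2(t-t_j+1)})I\preceq\E a_ta_t'\preceq\chi\beta I$. Hence $\E A_u\succeq(\beta\alpha-\beta^2)I\succeq(1-\delta/4)\beta\alpha I$, because $\alpha\ge4\beta/\delta$. Therefore
\[
(1-\delta/2)\beta\alpha I\preceq A_u\preceq(\chi+\delta/4)\beta\alpha I,\qquad\sum_{t\in\I}a_ta_t'\preceq(\chi p+\delta/4)\beta\alpha I .
\]
The lemma follows, since $\delta\le1/4$ and $\chi p+\delta/4\le(\chi p+\delta)(1-\delta/2)$. \hfill$\square$

\section{Proof of Proposition \ref{dense}}\label{pfdense}
\begin{lem}\label{cert}
Let $G$ have full column rank, rows $g_i'$ and smallest singular value $\sigma$. Then $\range(G)$ is $(s,\tau/\sigma^2)$-dense for each of the following values of $\tau$:
\begin{itemize}
\item[(i)] $\tau=s\max_i\|g_i\|^2$;
\item[(ii)] $\tau=\max_i\|g_i\|^2+s\max_{i\ne k}|g_i'g_k|$;
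\item[(iii)] $\tau=s+\sqrt s\,\Gamma$, for any $\Gamma>0$ with $\|\sum_iv_i(g_ig_i'-I)\|_F\le\Gamma\|v\|$ for all $v\in\R^n$.
\end{itemize}
\end{lem}
\begin{proof}
Let $a$ be a vector of variables, and put $q=\sum_iz_i(g_i'a)^2$. It suffices to show $q\lec\tau\|a\|^2$. Indeed, a positive semidefinite quadratic form is a sum of squares, so $\sigma^2\|a\|^2\lec\|Ga\|^2$, and we may substitute $a=G^\dagger y$.

(i) The form $(\tau/s)\|a\|^2-(g_i'a)^2$ is a sum of squares. By \eqref{rules}, $q\lec(\tau/s)\sum_iz_i\|a\|^2\lec\tau\|a\|^2$.

(ii) Put $h_i=z_i\,g_i'a$. Expand $(z_kh_i\mp z_ih_k)^2$, which has degree six, and reduce it using $z_i^2-z_i$ and $z_k^2-z_k$. This gives $\pm2h_ih_k\lec z_kh_i^2+z_ih_k^2$. Hence, by \eqref{rules},
\[
\|G'h\|^2=\sum_{i,k}g_i'g_k\,h_ih_k\lec\Big(\max_i\|g_i\|^2+\max_{i\ne k}|g_i'g_k|\sum_lz_l\Big)\|h\|^2\lec\tau\|h\|^2\lec\tau q .
\]
Since $q=a'G'h$, expanding $\|G'h-\tau a\|^2$ gives $2\tau q\lec\|G'h\|^2+\tau^2\|a\|^2\lec\tau q+\tau^2\|a\|^2$, as required.

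(iii) Put $N=\sum_iz_i(g_ig_i'-I)$, so that $q=\sum_iz_i\|a\|^2+a'Na$. Lagrange's identity for each row of $N$, the definition of $\Gamma$, and \eqref{rules} give
\[
\|Na\|^2\lec\|N\|_F^2\|a\|^2\lec\Gamma^2\|z\|^2\|a\|^2\lec\Gamma^2s\|a\|^2 .
\]
Expanding $\|Na-\Gamma\sqrt s\,a\|^2$ now gives $a'Na\lec\Gamma\sqrt s\,\|a\|^2$, and the claim follows.
\end{proof}

Part 1 of the proposition is (i) for a basis matrix. For part 2 we may assume that $n$ is large, and we take $G$ standard Gaussian. By Fact \ref{gauss}, $\sigma^2\ge n/4$ with probability $1-O(n^{-10})$.

Suppose that $r\ge\sqrt n$. Fact \ref{gauss} gives $\max_i\|g_i\|^2\le Cr$. Given $g_i$, the product $g_i'g_k$ is Gaussian with variance $\|g_i\|^2$, so $\max_{i\ne k}|g_i'g_k|\le C\sqrt{r\log n}$. Both bounds hold with probability $1-O(n^{-10})$. Now apply (ii).

Suppose that $r\le\sqrt n$. List the $r^2$ entries of $g_ig_i'-I$, padded with zeros, as a vector $X_i\in\R^n$. For unit $v$ we have $v'X_i=g_i'Hg_i-\operatorname{tr}H$ with $\|H\|_F\le1$. This has variance at most $2$, and by Fact \ref{hw} it satisfies the first hypothesis of Fact \ref{alptfact} with an absolute $\psi$. Also $\|X_i\|\le\|g_i\|^2+\sqrt r$. So Fact \ref{gauss} with $\omega=2\sqrt n$ and a union bound give the second hypothesis with $\kappa=9$. By Fact \ref{alptfact}, $\|[X_1\cdots X_n]\|\le C\sqrt n$ with probability $1-O(n^{-10})$. Now (iii) with $\Gamma=C\sqrt n$ gives $\theta=O(\sqrt{s/n})$. \hfill$\square$

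\section{Proof of Proposition \ref{sharp}}\label{pfsharp}
In each case we construct $\ell_t$ and $\tilde\ell_t$ that differ exactly on a disjoint union $\T_t\cup\tilde\T_t$. Let $m_t$ equal $\tilde\ell_t$ on $\T_t$ and $\ell_t$ elsewhere. Then $m_t-\ell_t$ is supported on $\T_t$, and $m_t-\tilde\ell_t$ is supported on $\tilde\T_t$. The entries of $\nu_t$ are independent uniform signs, and $\Lambda$ is a multiple of the identity. The vector $\tilde\nu_t$ is obtained from $\nu_t$ by deterministic sign changes, so it has the same law. Let $4$ divide $\alpha$.

{\bf The point $(1/4,1/4)$. } Let $n=4rs$, and let the columns of $P$ be the normalized indicators of $r$ disjoint groups of $4s$ coordinates. Split the first group into sets $R_1,\dots,R_4$ of size $s$. Obtain $\tilde P$ by changing signs on $R_3\cup R_4$. Obtain $\tilde\nu_t$ by changing the sign of the first entry when $t\equiv1,2\pmod4$. Then $\ell_t$ and $\tilde\ell_t$ differ on $R_1\cup R_2$ when $t\equiv1,2$, and on $R_3\cup R_4$ when $t\equiv3,4$. For $t\equiv k$, let $\T_t=R_k$, and let $\tilde\T_t$ be the other set of the pair.

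{\bf The point $(1/n,1/2)$. } Let $r=s=1$, and let $P$ be the normalized all-ones vector. Obtain $\tilde P$ by changing the sign of the first coordinate, and let $\tilde\nu_t=\nu_t$. Assign that coordinate to $\T_t$ for odd $t$ and to $\tilde\T_t$ for even $t$.

{\bf The point $(1/2,1/\alpha)$. } Let $r=1$ and $n=2s$, and let $\tilde P=P$ be the normalized all-ones vector. Change the sign of $\nu_t$ when $\alpha$ divides $t$. At those times let $\T_t$ and $\tilde\T_t$ be the two halves of the coordinates. At other times let both be empty.

{\bf The batch problem. } Let $L$ be block diagonal with $r$ all-ones blocks of size $4s\times4s$. Obtain $\tilde L$ by applying the row and column sign changes of the first example to the first block, and use the supports of that example within this block. Both matrices have rank $r$ and $\mu=1$ on both sides, and both outlier matrices have $p_{\rm col}=p_{\rm row}=1/(4r)$. \hfill$\square$

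\end{document}
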